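\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^n}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{On subanalytic Sobolev $L^m_p$-extension domains in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n\ge2$, $m\ge1$ and $1<p\le\infty$ we characterize the bounded subanalytic Sobolev $L^m_p$-extension domains in $\RN$, with no restriction on their topology. For finite $p$ the criterion consists of measure density, a bound on the dimension of the set of two-sided boundary points, and a rigidity condition: a finite system of Hermite interpolation conditions attached to each tangent of the domain must have only trivial solutions.

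For $p\ge n$ the criterion reduces to measure density and quasiconvexity, and for $p=\infty$ to quasiconvexity alone. The finite exponents for which extension is possible form a finite union of open intervals with explicit endpoints.
\end{abstract}

\section{Introduction}

\sub{1.1. Main definitions and main results.}
Let $\Omega\subset\RN$ be a domain, let $m\ge1$ be an integer and let $1\le p\le\infty$. The space $L^m_p(\Omega)$ consists of the locally integrable functions $f$ with $\nabla^mf\in L_p(\Omega)$, where $\nabla^m f$ is the array of distributional derivatives of order $m$.

\begin{definition}
$\Omega$ is an \emph{$L^m_p$-extension domain} if there is a constant $\theta$ such that each $f\in L^m_p(\Omega)$ is the restriction of some $F\in L^m_p(\RN)$ with $\|\nabla^mF\|_{L_p(\RN)}\le\theta\|\nabla^mf\|_{L_p(\Omega)}$.
\end{definition}

Shvartsman and Zobin \cite{SZ} posed the following problem, and solved it for bounded simply connected planar domains and $p>2$.

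\begin{problem}\label{PR}
For given $n$, $m$ and $p$, describe the $L^m_p$-extension domains in $\RN$ geometrically.
\end{problem}

We solve it for all $n\ge2$, all $m\ge1$ and all $p>1$ in the class of bounded \emph{subanalytic} domains. This class contains every bounded polyhedral or semialgebraic domain. Cusps, self-contacts and arbitrary topology are allowed.

Call $\Omega$ \emph{regular} if $|\Omega\cap B(x,r)|\ge\eta r^n$ for some $\eta>0$, all $x\in\Omega$ and all $0<r\le1$. Call it \emph{quasiconvex} if any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$. A point $z\in\partial\Omega$ is \emph{two-sided} if, for some open ball $O\ni z$, it lies in the closures of two different components of $\Omega\cap O$. Let $\Sigma(\Omega)$ be the set of two-sided points. By $\dim$ we mean Hausdorff dimension, with $\dim\emptyset=-\infty$.

For an open set $G\ne\RN$ put $\delta_G(x)=\dist(x,\RN\setminus G)$. We write $G_k\to U$ if $\delta_{G_k}\to\delta_U$ locally uniformly.

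\begin{definition}
A \emph{tangent} of a regular bounded subanalytic domain $\Omega$ is a limit $U$ of sets $(\Omega-z_k)/r_k$, where $z_k\in\partial\Omega$ and $r_k\to0$. After a rotation write $U=\R^{n-c}\times V$, with $V\subset\R^c$ and $c\ge1$ as small as possible. We call $V$ a \emph{cross-section} of $\Omega$.
\end{definition}

A cross-section has finitely many components $V_i$ (see Section 2). We call $V_i$ \emph{large} if it is unbounded and $\limsup\delta_V(y)/|y|>0$ as $y\to\infty$ in $V_i$.

\begin{definition}\label{FLEX}
A \emph{flex} of $V\subset\R^c$ is a function which equals a polynomial $P_i$ of degree less than $m$ on each $V_i$, where the $P_i$ are not all the same. The flex is \emph{admissible} if the following hold for all $i\ne j$.

(H1) If $\ol{V_i}\cap\ol{V_j}$ contains $z$ and has local dimension $e$ at $z$, then
$$\partial^\beta(P_i-P_j)(z)=0\qquad\text{whenever }|\beta|<m-(c-e)/p .$$

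(H2) If $V_i$ and $V_j$ are large, then $P_i=P_j$ or $\deg(P_i-P_j)\le m-c/p$.

\noindent We say that $V$ is \emph{$(m,p)$-rigid} if it has no admissible flex.
\end{definition}

Thus rigidity is a rank condition for a linear system in the coefficients of the $P_i$. The following is the main result of the paper.

\begin{theorem}\label{MAIN}
Let $n\ge2$, $m\ge1$ and $1<p<\infty$. A bounded subanalytic domain $\Omega\subset\RN$ is an $L^m_p$-extension domain if and only if

(a) $\Omega$ is regular;

(b) $\dim\Sigma(\Omega)<n-mp$;

(c) every cross-section of $\Omega$ is $(m,p)$-rigid.
\end{theorem}

For $m=1$ condition (c) says that a finite graph is connected. Its vertices are the components of $V$. Two of them are adjacent if their closures meet in a set of dimension greater than $c-p$, or if $p<c$ and both are large.

For large $p$ the criterion is metric and does not involve $m$.

\begin{theorem}\label{LARGE}
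Let $\Omega\subset\RN$ be a bounded subanalytic domain, $n\ge2$, and let $m\ge1$.

(i) If $n-1<p<\infty$ and $mp\ge n$, then $\Omega$ is an $L^m_p$-extension domain if and only if it is regular and quasiconvex.

(ii) $\Omega$ is an $L^m_\infty$-extension domain if and only if it is quasiconvex.
\end{theorem}

We also obtain a version, valid in every dimension, of the ``open ended property'' of \cite{SZ}.

\begin{theorem}\label{OPEN}
Let $\Omega\subset\RN$ be a bounded subanalytic domain, $n\ge2$, and let $m\ge1$. The set of $p\in(1,\infty)$ for which $\Omega$ is an $L^m_p$-extension domain is a finite union of open intervals. Their endpoints lie in $\{1,\infty\}\cup\{c/j:\ 2\le c\le n,\ 1\le j\le m\}$.
\end{theorem}

In Section 7 we give semialgebraic domains for which extension fails exactly at $p=c,c/2,\dots,c/m$. We also give one in $\R^3$ which, for $1<p<2$, is an $L^m_p$-extension domain exactly when $m\ge2$.

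\sub{1.2. Historical remarks.}
Jones \cite{J} proved that $(\ve,\delta)$-domains have the extension property for all $m$ and $p$. Geometric conditions which are both necessary and sufficient are known mainly for simply connected planar domains. For $m=1$ they are due to Vodop'yanov, Gol'dshtein and Latfullin \cite{VGL} when $p=2$, to Buckley and Koskela \cite{BK} and Shvartsman \cite{S2} when $p>2$, and to Koskela, Rajala and Zhang \cite{KRZ} when $1<p<2$. The case $p>2$, $m\ge1$ is the theorem of \cite{SZ}. Those results allow fractal boundaries, so ours do not contain them.

Whitney \cite{W} showed that quasiconvex domains are $L^m_\infty$-extension domains. Zobin proved the converse for finitely connected planar domains \cite{Z2} and disproved it in general \cite{Z1}. Theorem \ref{LARGE} shows that for subanalytic domains the converse holds in every dimension. Its necessity part uses the arc diameter condition of Gol'dshtein and Vodop'yanov \cite{GV}.

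For arbitrary domains in $\RN$, Haj\l asz, Koskela and Tuominen \cite{HKT} proved that regularity is necessary when $p<\infty$. Together with Shvartsman's work \cite{S1}, this gives an analytic criterion in terms of maximal functions. For $m=1$ the size of $\Sigma(\Omega)$ was estimated by Garc\'ia-Bravo, Rajala and Takanen \cite{GRT}. Density and trace theorems for first order Sobolev spaces on subanalytic sets are discussed in \cite{V}. We know of no earlier description of the subanalytic extension domains in dimension $n\ge3$.

\sub{1.3. Our approach: the defect function and tempered flexes.}
In Section 3 we attach to $f$ a \emph{defect function} $D_f$. It measures how far $f$ is from a single polynomial on neighbouring Whitney balls, whether or not these balls are joined by a short path in $\Omega$. A variant of Jones's construction shows that extension is equivalent to the inequality $\|D_f\|_p\le C\|\nabla^mf\|_p$.

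If this inequality fails, we blow up at a point which is typical for the measure $D_f^p\,dx$, in the spirit of Benjamini and Schramm \cite{BS}. The limit is a flex whose defect grows more slowly than any power. We call such flexes \emph{tempered}, and they are always admissible. This is done in Sections 4 and 5.

In Section 6 a hole-filling argument excludes tempered flexes on the tangents of an extension domain. A second blow-up turns an admissible flex into a tempered one on a further tangent. The exponents $m-c/p$ play the role of the critical weights in Kondrat'ev's theory of conical points \cite{K}.

\section{Subanalytic sets and their tangents}

\sub{2.1. Notation and auxiliary facts.}
Throughout, $m$ is fixed and, until Section 7, $1<p<\infty$. We write $\Pc$ for the polynomials of degree less than $m$, and $\delta$ for $\delta_G$ when $G$ is clear. The notation $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. The auxiliary results hold in every dimension $n\ge1$, and will also be applied to cross-sections.

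\emph{Definable} means globally subanalytic; a bounded set is definable exactly when it is subanalytic. We use the basic properties of definable sets freely \cite{DM}. In particular, they have finitely many components, and these are definable, also in families. A definable function of one variable is piecewise monotone. If it is positive on $(0,1)$, it exceeds some power $t^K$ near $0$. We also need four deeper facts.

\smallskip
(F1) \cite[Ch.~5]{YC} If $X\subset\RN$ is definable and $\dim X\le d$, then
$$|\{y\in B(x,R):\dist(y,X)\le r\}|\le C(X)\,R^dr^{n-d}\qquad(x\in\RN,\ 0<r\le R).$$

(F2) \cite{LS} Hausdorff limits of members of a definable family of compact sets are definable. Applying this on the sphere $\RN\cup\{\infty\}$, we see that all limits of rescalings of a definable open set are definable.

(F3) \cite{KP} If $\Omega$ is definable, then two points in one component of $\Omega\cap B(x,r)$ are joined in it by a path of length at most $C(\Omega)r$.

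(F4) (Lipschitz stratification, \cite{Mo,P}.) A compact subanalytic set $X$ has a filtration by compact subanalytic sets $X^0\subset X^1\subset\dots$, with $X^d\setminus X^{d-1}$ empty or a smooth $d$-manifold, which is compatible with any given finite family of compact subanalytic subsets and has the following property. Let $d\ge1$ and $X^{d-1}\subset Y\subset X^d$. Assume $X^0\neq\emptyset$. Then every $L$-Lipschitz vector field on $Y$ tangent to the strata extends to a $CL$-Lipschitz vector field on $X$ tangent to the strata.

\smallskip
Let $0<\kappa\le1$. A nonempty open set $G\ne\RN$ is \emph{$\kappa$-plump} if for each $x\in\ol G$ and each finite $r$ with $0<r\le\diam G$ there is $y$ with $|y-x|\le r$ and $\delta(y)\ge\kappa r$. By (F1) for $\partial\Omega$, a regular bounded definable domain is $\kappa$-plump for some $\kappa$.

Suppose that $G_k$ are $\kappa$-plump, $0\in\partial G_k$ and $\inf\diam G_k>0$. Then a subsequence converges to a $\kappa$-plump set $U$ with $0\in\partial U$. Plumpness also shows that every cluster point of a sequence $x_k\in\ol{G_k}$ lies in $\ol U$. In particular, tangents and cross-sections of a $\kappa$-plump $\Omega$ are $\kappa$-plump, unbounded and definable. By a diagonal argument, if $U$ is a tangent, then so is every limit of sets $(U-z_k)/r_k$ with $z_k\in\partial U$ and $r_k>0$.

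\sub{2.2. A stratification of the boundary.}
Given a filtration $X^0\subset\dots\subset X^{n-1}$ and $X^{-1}=\emptyset$, put
$$S^d=X^d\setminus X^{d-1},\qquad \rho_d=\dist(\cdot,X^d),\qquad \sigma_d(x)=\min\{\rho_d(x),(1+|x|)^{-1}\}.$$
Here $\rho_{-1}=\infty$. The tangent space of $S^d$ at $z$ is denoted by $T_z$. Cones have their vertex at $0$.

\begin{lemma}\label{STRAT}
Let $G\subset\RN$ be plump and definable. There are $K\ge1$ and closed definable sets $\emptyset\ne X^0\subset\dots\subset X^{n-1}=\partial G$, with $S^d$ empty or a smooth $d$-manifold, such that the following hold.

(i) If $z_k\in S^d$, $r_k=o(\rho_{d-1}(z_k))$, $T_{z_k}\to T$ and $(G-z_k)/r_k\to U$, then $U+T=U$. (For $d=0$ this says nothing.)

(ii) For $z\in S^d$ there is an open cone $C_z=C_z+T_z$ such that $(G-z')/r\to C_z$ as $z'\to z$ in $S^d$ and $r\to0$.

(iii) Let $z_k\in S^d$, $r_k=o(\sigma_{d-1}(z_k)^K)$, $T_{z_k}\to T$ and $C_{z_k}\to U$. Then $(G-z_k)/r_k\to U$ and $\rho_d(z_k+r_kv)/r_k\to\dist(v,T)$ locally uniformly in $v$. Moreover, for each $R$ and all large $k$, the closure of every component of $G$ meeting $B(z_k,Rr_k)$ contains a neighbourhood of $z_k$ in $S^d$.
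\end{lemma}

\begin{proof}
First let $\partial G$ be compact. Apply (F4) to $\partial G$, to the boundaries of the components of $G$ and to one point of $\partial G$. Let $d\ge1$, $z\in S^d$, and let $v\in T_z$ be a unit vector. The field which equals $v$ at $z$ and $0$ on $X^{d-1}$ extends to a field on $\RN$ which is tangent to the strata and has Lipschitz constant $L\lesssim1/\rho_{d-1}(z)$. Its flow $\phi_t$ preserves the strata, and hence $G$. By Gronwall's inequality, for $L|t|\le1$,
$$\phi_t(z)=z+tv+O(Lt^2),\qquad|\phi_t(x)-\phi_t(z)-(x-z)|\lesssim L|t|\,|x-z| .$$
Taking $t=O(r_k)$ gives (i).

By monotonicity $C_z=\lim_{r\to0}(G-z)/r$ exists, and it is a cone. It is invariant under $T_z$ by (i). Compose $d$ flows corresponding to a basis of $T_z$. By a degree argument, these compositions carry $z$ to every nearby $z'\in S^d$, using times $O(|z'-z|)$. The second estimate above now gives (ii).

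If $\partial G$ is unbounded, apply an inversion centred at a point $a\notin\partial G$. Stratify the closure of the image, with $a$ and one more point in $X^0$, and pull back. Since inversion is conformal, (i) and (ii) persist.

For (iii), note that $\{z\in S^d:\sigma_{d-1}(z)\ge t\}$ is compact. By (ii) and the compatibility of the strata, there is $r(t)>0$ with the following property. For $z$ in this set, $r\le r(t)$ and $|v|\le1$,
$$|\delta_G(z+rv)/r-\delta_{C_z}(v)|\le t,\qquad|\rho_d(z+rv)/r-\dist(v,T_z)|\le t,$$
and $B(z,r)$ meets only components whose closures contain a neighbourhood of $z$ in $S^d$. We may choose $r(t)$ definably, so that $r(t)\ge t^K$ for small $t$. Now take $r=Rr_k$ and $t=(Rr_k)^{1/K}$.
\end{proof}

\begin{lemma}\label{LINK}
Let $\Omega$ be a plump definable domain with $\dim\Sigma(\Omega)<d$. Let $z_k\in S^d$, $T_{z_k}\to\R^d\times\{0\}$ and $C_{z_k}\to\R^d\times V$. Then any two components of the cone $V$ are linked by a sequence of components in which the closures of consecutive ones share a ray.
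\end{lemma}

\begin{proof}
For $z\in S^d$ let $\Gamma_z$ be the set of unit vectors in $\ol{C_z}\cap T_z^\perp$. We claim that $\Gamma_z$ is connected. Suppose that it is the union of two disjoint nonempty compact sets. For $x\in\Omega$ near $z$, let $\pi x$ be the nearest point of $S^d$, and put $v(x)=(x-\pi x)/|x-\pi x|$. By Lemma \ref{STRAT}(ii), $\dist(v(x),\Gamma_z)\to0$ as $x\to z$. So for a small ball $O\ni z$, the position of $v(x)$ splits $\Omega\cap O$ into two open sets. By (ii) again, both sets accumulate at every $z'\in S^d$ near $z$. Hence $\dim\Sigma(\Omega)\ge d$, a contradiction.

The set of unit vectors in $\ol V$ is the Hausdorff limit of the sets $\Gamma_{z_k}$, so it is connected. The components of $V$ are finitely many cones, and the lemma follows.
\end{proof}

\section{The defect function}

In this section $G\subset\RN$ is $\kappa$-plump. In 3.1 and 3.2 the constants depend only on $\kappa,n,m,p$ and the indicated parameters.

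\sub{3.1. Chains of balls.}
For $x\in G$ and $R>1$ put
$$B_x=B(x,\delta(x)/2),\qquad N_R(x)=\{y:\ |y-x|<R\delta(x),\ \delta(y)>\delta(x)/R\}.$$
If $y\in N_R(x)$, then $\delta(y)/(R+1)<\delta(x)<R\delta(y)$. So Fubini's theorem gives, for $h\ge0$,
\begin{equation}\label{FUB}
\int_G\delta(x)^{-n}\int_{N_R(x)}h(y)\,dy\,dx\le C(R)\int_Gh .
\end{equation}
Let $\Lambda=3/\kappa$. Points $a,b\in G$ are \emph{neighbours} if $|a-b|\le\Lambda\min\{\delta(a),\delta(b)\}$.

\begin{lemma}\label{CHAIN}
Any $x,y\in G$ are the ends of a sequence of points of $G$ in which consecutive points are neighbours and each point $a$ satisfies
$$\dist(a,\{x,y\})\le\min\{|x-y|,\Lambda\delta(a)\},\qquad\delta(a)\ge\kappa\min\{\delta(x),\delta(y)\}.$$
The number of points is $\lesssim\log\big(2+|x-y|/\min\{\delta(x),\delta(y)\}\big)$.
\end{lemma}

\begin{proof}
For each radius $r=2^{-j}|x-y|>\delta(x)$, $j\ge0$, choose a point within distance $r$ of $x$ at which $\delta\ge\kappa r$. Do the same for $y$. List $x$, its points by increasing radius, the points of $y$ by decreasing radius, and $y$.
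\end{proof}

Fix $A=A(\kappa)>2$ so large that $B_a\cup B_b\subset N_A(a')$ whenever $a,b$ are neighbours and $a'\in B_a$.

\begin{definition}
The \emph{defect function} of $f\in L_{1,loc}(G)$ is
$$D_f(x)=\delta(x)^{-m-n}\inf_{P\in\Pc}\int_{N_A(x)}|f-P|,\qquad x\in G .$$
\end{definition}

It scales like $|\nabla^mf|$ and is unchanged when a polynomial from $\Pc$ is added to $f$. Let $\Pi_x\in\Pc$ be the $L_2(B_x)$-orthogonal projection of $f$ onto $\Pc$; this projection is also bounded in $L_1(B_x)$. For neighbours $a,b$, the choice of $A$ gives
\begin{equation}\label{NB}
\int_{B_a}|f-\Pi_a|+\int_{B_a}|\Pi_a-\Pi_b|\lesssim\delta(a)^{m+n}\inf_{B_a}D_f .
\end{equation}

\begin{lemma}\label{LOC}
For each $R$ there are $R'$ and $C$ such that, for $x\in G$ and $y\in N_R(x)$,
$$\int_{N_R(x)}|f-\Pi_x|+\delta(x)^n\|\Pi_x-\Pi_y\|_{L_\infty(B_x)}\le C\,\delta(x)^m\int_{N_{R'}(x)}D_f .$$
\end{lemma}

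\begin{proof}
The chain from $x$ to $y$ has boundedly many points, all with $\delta\sim\delta(x)$. Summing \eqref{NB} along it bounds $\Pi_x-\Pi_y$ and $\int_{B_y}|f-\Pi_x|$. Finally, $N_R(x)$ is covered by boundedly many balls $B_y$ with $y\in N_R(x)$.
\end{proof}

In particular, $D_f=0$ a.e.\ only if $f$ coincides on $G$ with a single polynomial.

\sub{3.2. An extension criterion.}
For $F\in L^m_p(\RN)$, the Poincar\'e inequality bounds $D_F$ by a multiple of the Hardy--Littlewood maximal function of $|\nabla^mF|$. Hence
\begin{equation}\label{MAX}
\|D_F\|_{L_p(G)}\lesssim\|\nabla^mF\|_{L_p(\RN)}.
\end{equation}

\begin{lemma}\label{SMOOTH}
Let $0<t<\diam G$ and $f\in W^m_{p,loc}(G)$. There is $F_t\in W^m_{p,loc}(\RN)$ which equals $f$ on $\{\delta>t\}$ and has the following properties.

(i) $\|\nabla^mF_t\|_{L_p(\RN)}\lesssim\|\nabla^mf\|_{L_p(G)}+\|D_f\|_{L_p(G)}$.

(ii) Let $G$ be unbounded, $0\in\partial G$ and $\nabla^mf=0$. Then $F_t\in C^\infty$. There is a constant $M\ge A$ such that for $R\ge t$, $1\le q\le p$ and $W=\{x:|x|<MR,\ \delta(x)>t/M\}$,
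$$\|\nabla^mF_t\|_{L_q(B(0,2R))}\lesssim\|D_f\|_{L_q(W)},\qquad\|\nabla^mF_t\|_{L_p(G\cap B(0,2R))}\lesssim\|D_f\|_{L_p(W\cap\{\delta<Mt\})}.$$
\end{lemma}

\begin{proof}
Put $\lambda=t+\dist(\cdot,\partial G)$. Cover $\RN$ with bounded overlap by balls $Q=B(z_Q,\lambda_Q/10)$, where $\lambda_Q=\lambda(z_Q)$. Take a subordinate smooth partition of unity with $|\nabla^j\varphi_Q|\lesssim\lambda_Q^{-j}$ for $j\le m$.

If $\delta(z_Q)>t/2$, put $x_Q=z_Q$ and $f_Q=f$; here $Q\subset B_{x_Q}$. Otherwise $Q$ misses $\{\delta>t\}$. In that case choose $x_Q$ with $|x_Q-z_Q|\le2\lambda_Q$ and $\delta(x_Q)\ge\kappa\min\{\lambda_Q,\diam G\}$, and put $f_Q=\Pi_{x_Q}$. Use the same point for all such $Q$ with $\lambda_Q>\diam G$. Let $F_t=\sum\varphi_Qf_Q$.

If $\lambda_Q>3\diam G$, then $\nabla^mF_t=0$ on $Q$. For the remaining balls $\delta(x_Q)\sim\lambda_Q$, and we write
$$F_t-\Pi_{x_Q}=\sum_{Q'}\varphi_{Q'}(f_{Q'}-\Pi_{x_{Q'}})+\sum_{Q'}\varphi_{Q'}(\Pi_{x_{Q'}}-\Pi_{x_Q}).$$
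Apply the Poincar\'e inequality to the first sum and Lemma \ref{LOC} to the second. For a fixed $R_0$ we get
$$\|\nabla^mF_t\|_{L_q(Q)}\lesssim\big\||\nabla^mf|+D_f\big\|_{L_q(N_{R_0}(x_Q))}.$$
The sets $N_{R_0}(x_Q)$ have bounded overlap, and summation gives (i) and the first estimate in (ii). For the last estimate, note that on $G$ the function $\nabla^mF_t$ is supported in $\{\delta\le t\}$. This set meets only balls with $\lambda_Q\sim t$.
\end{proof}

\begin{proposition}\label{CRIT}
A bounded plump domain $\Omega$ is an $L^m_p$-extension domain if and only if $\|D_f\|_{L_p(\Omega)}\le C\|\nabla^mf\|_{L_p(\Omega)}$ for all $f\in L^m_p(\Omega)$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{MAX}. For sufficiency, take a weak limit in $W^m_{p,loc}(\RN)$ of the functions $F_t$ as $t\to0$.
\end{proof}

\sub{3.3. Jumps and tempered flexes.}

\begin{lemma}\label{JUMP}
Let $G$ be plump and definable, and let $O$ be an open ball. Let $G\cap O$ be the disjoint union of open sets $G'$ and $G''$ with $\dim(O\cap\ol{G'}\cap\ol{G''})\ge e$, where $e\ge0$ is an integer. Suppose that $f$ equals a polynomial from $\Pc$ on each component of $G\cap O$. Suppose also that $|\partial^\beta(P'-P'')|\ge\eta>0$ on $O$ whenever $P'$ comes from $G'$ and $P''$ from $G''$. Then
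$$\int_{G\cap O}\delta^{\gamma}D_f^p=\infty,\qquad\text{where }\gamma=(m-|\beta|)p-(n-e).$$
\end{lemma}

\begin{proof}
Let $\pi:\RN\to\R^e$ be a suitable coordinate projection. Then there are a ball $Y\subset\R^e$ and a continuous definable section $\zeta:Y\to\ol{G'}\cap\ol{G''}$ of $\pi$ whose image is relatively compact in $O$. This image lies in $\partial G$.

Fix a small $r>0$. The projection of $\{x\in G':\pi x\in Y,\ |x-\zeta(\pi x)|<r\}$ is definable and dense in $Y$, so it has full measure. The same holds for $G''$. Thus for a.e.\ $v\in Y$ there are $x'\in G'$ and $x''\in G''$ within distance $r$ of $\zeta(v)$, with $\pi x'=\pi x''=v$.

The chain from $x'$ to $x''$ contains neighbours $a\in G'$ and $b\in G''$. We have $B_a\cup B_b\subset O$, $\delta(a)\lesssim r$ and $|\pi a-v|\le\Lambda\delta(a)$. By \eqref{NB}, $D_f\gtrsim\delta(a)^{|\beta|-m}$ on $B_a$, and so
$$\int_{B_a}\delta^\gamma D_f^p\gtrsim\delta(a)^e .$$
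The balls in $\R^e$ with centres $\pi a$ and radii $2\Lambda\delta(a)$ cover almost all of $Y$. By Vitali's lemma some disjoint subfamily satisfies $\sum\delta(a)^e\gtrsim1$. (For $e=0$ take one ball.) The corresponding balls $B_a$ are disjoint. Hence the integral over $O\cap\{0<\delta\le Cr\}$ is bounded below independently of $r$, and the whole integral diverges.
\end{proof}

\begin{definition}
Let $V\subset\R^c$ be plump and definable, with $0\in\partial V$. Put $W(R)=\{y:|y|<R,\ \delta_V(y)>1/R\}$. A flex $s$ of $V$ is \emph{tempered on} $E\subset\R^c$ if
$$\int_{E\cap W(R)}D_s^p=O(R^\ve)\quad\text{as }R\to\infty,\ \text{for every }\ve>0 .$$
It is \emph{tempered} if this holds with $E=\R^c$.
\end{definition}

\begin{lemma}\label{TEMP}
If $s$ is tempered on a neighbourhood of $z$, then (H1) holds at $z$. If $s$ is tempered on $\{|y|>1\}$, then (H2) holds. In particular, a tempered flex is admissible.
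\end{lemma}

\begin{proof}
Suppose that (H1) fails at $z$ for $i,j,\beta$. Take a small ball $O\ni z$. Let $G'$ be the union of the sets $V_l\cap O$ with $\partial^\beta P_l(z)=\partial^\beta P_i(z)$, and let $G''$ be the rest of $V\cap O$. Lemma \ref{JUMP} gives $\int_{V\cap O}\delta^\gamma D_s^p=\infty$ with $\gamma>0$. But summing over dyadic values of $\delta$ shows that this integral is finite.

Now let $V_i$ and $V_j$ be large. By monotonicity, for all large $R$ each of them contains a point with $|y|=R$ and $\delta(y)\sim R$. Lemma \ref{LOC} and H\"older's inequality give $\|P_i-P_j\|_{L_\infty(B(0,R))}=O(R^{m-c/p+\ve})$ for every $\ve>0$. This is (H2).
\end{proof}

\section{``The Blow-up Theorem''}

\sub{4.1. Weights.}
Let $G\subset\RN$ be plump and definable, with the filtration and the constant $K$ of Lemma \ref{STRAT}. We do not know in advance that $D_f\in L_p$, so we introduce weights. Fix $J>0$, and put $\sigma_{-2}=1$ and $J_i=JK^{n-1-i}$. For $0<\tau<1$ define on $G$
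\begin{equation}\label{WT}
w_\tau=\prod_{i=-1}^{n-1}\min\Big\{1,\frac{\sigma_i}{\tau\sigma_{i-1}^K}\Big\}^{J_i}.
\end{equation}
Then $0<w_\tau\le1$, and $w_\tau\to1$ pointwise as $\tau\to0$. Dropping the minima gives a telescoping product, so
\begin{equation}\label{WT1}
w_\tau(x)\le C(\tau)\min\{\delta(x),(1+|x|)^{-1}\}^J .
\end{equation}
Since $\delta\le\rho_i\lesssim1+|x|$ for $i\ge0$, each $\sigma_i$ varies by a bounded factor on $N_R(x)$. Therefore
\begin{equation}\label{WT2}
w_\tau(y)\sim w_\tau(x)\qquad(y\in N_R(x)),
\end{equation}
with constants which depend on $R$ but not on $\tau$ or $x$.

\sub{4.2. The blow-up.}

\begin{theorem}\label{BLOW}
Let $\tau_k\to0$, and let $f_k\in W^m_{p,loc}(G)$ satisfy
$$\int_Gw_{\tau_k}D_{f_k}^p=1,\qquad\ve_k:=\int_Gw_{\tau_k}|\nabla^mf_k|^p\to0 .$$
Then, along a subsequence, there are $z_k\in\partial G$ and $r_k,b_k>0$ such that $(G-z_k)/r_k\to U$, and the functions $b_kf_k(z_k+r_k\,\cdot)$, after subtraction of polynomials from $\Pc$, converge in $L_{1,loc}(U)$ to a function $s$. In suitable orthogonal coordinates $(u,y)$ we have $U=\R^{n-c}\times V$, and $s=s(y)$ is a flex of $V$. Moreover, one of the following holds.

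{\rm(I)} The dimension $c$ is minimal, and $s$ is tempered.

{\rm(II)} $z_k\in S^{n-c}$, and the hypotheses of Lemma \ref{STRAT}(iii) hold with $T=\R^{n-c}\times\{0\}$. The set $V$ is a cone, and $s$ is tempered on $\{|y|>a\}$ for every $a>0$.

{\rm(III)} $c=n$, $z_k$ is constant and $r_k\to\infty$. The set $V$ is a cone, and $s$ is tempered on $\{|y|<a\}$ for every $a>0$.
\end{theorem}

\begin{proof}
We pass to subsequences without comment. Write $w_k=w_{\tau_k}$ and $g_k=w_kD_{f_k}^p$, and let $\mu_k$ be the probability measure $g_k\,dx$.

\emph{Step 1. The base points.} Let $E(d,L)=\{x\in G:\rho_d(x)\le L\delta(x)\}$. Thus $E(n-1,1)=G$ and $E(-1,L)=\emptyset$. Let $d$ be the least index such that $\limsup\mu_k(E(d,L))>0$ for some $L$, and fix such an $L$. By minimality there are $L_k\to\infty$ and $\eta>0$ such that
$$E_k=E(d,L)\setminus E(d-1,L_k)\quad\text{satisfies}\quad\mu_k(E_k)\ge3\eta .$$
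For $j\ge1$ and $R=2^j$ put
$$I_{k,j}(x)=\delta(x)^{-n}\int_{N_R(x)}g_k,\qquad I'_{k,j}(x)=\delta(x)^{-n}\int_{N_R(x)}w_k|\nabla^mf_k|^p .$$
Fix $y$. If $y\in N_R(x)$, then $\delta(x)$ lies in one of $O(j)$ dyadic intervals $[r,2r)$. For each of them, the corresponding points $x\in E_k$ lie in $B(y,2Rr)\cap\{\rho_d\le2Lr\}$. By (F1) this set has measure $\lesssim R^dr^n$. So Fubini's theorem gives $\int_{E_k}I_{k,j}\,dx\lesssim jR^d$, and therefore
$$\mu_k\{x\in E_k:\ I_{k,j}(x)>M_0j^3R^dg_k(x)\}\le\frac1{M_0j^3R^d}\int_{E_k}I_{k,j}\,dx\lesssim\frac1{M_0j^2}.$$
Fix $M_0$ so that the sum of these measures over $j$ is less than $\eta$. In the same way \eqref{FUB} gives $\mu_k\{I'_{k,j}>\sqrt{\ve_k}\,g_k\}\le C(j)\sqrt{\ve_k}$. If $j_k\to\infty$ slowly enough, the sum of these measures over $j\le j_k$ is less than $\eta$. Hence there are $x_k\in E_k$ with $g_k(x_k)>0$ and
\begin{equation}\label{GOOD}
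I_{k,j}(x_k)\le M_0j^32^{jd}g_k(x_k)\quad(j\ge1),\qquad I'_{k,j}(x_k)\le\sqrt{\ve_k}\,g_k(x_k)\quad(j\le j_k).
\end{equation}

\emph{Step 2. The limit.} Let $r_k=\delta(x_k)$, and let $z_k$ be a point of $X^d$ nearest to $x_k$. For large $k$ we have $z_k\in S^d$ and, if $d\geq1$, $r_k=o(\rho_{d-1}(z_k))$. Put $o_k=(x_k-z_k)/r_k$. We may assume that $G_k=(G-z_k)/r_k\to U$, $T_{z_k}\to T$ and $o_k\to o$, where $\delta_U(o)=1$. By Lemma \ref{STRAT}(i), $U+T=U$. On $G_k$ define
$$h_k(v)=\frac{f_k(z_k+r_kv)}{r_k^mD_{f_k}(x_k)},\qquad\omega_k(v)=\frac{w_k(z_k+r_kv)}{w_k(x_k)},$$
and subtract from $h_k$ its projection $\Pi_{o_k}$. Then $D_{h_k}(o_k)=1$. By \eqref{GOOD} and \eqref{WT2}, for each $R=2^j$,
$$\int_{N_R(o_k)}\omega_kD_{h_k}^p\le M_0j^3R^d,\qquad\int_{N_R(o_k)}|\nabla^mh_k|^p\to0 .$$
Every compact subset of $U$ lies in $N_R(o_k)$ for some $R$ and all large $k$. By Lemma \ref{LOC} and \eqref{WT2}, the functions $h_k$ are bounded in $L_1$ on it. Hence $h_k\to s$ in $L_{1,loc}(U)$, where $\nabla^ms=0$.

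The sets $N_A(o_k)$ stay in a fixed compact subset of $U$, and $D_{h_k}(o_k)=1$. So $s$ is not a single polynomial. By Fatou's lemma $D_s\le\liminf D_{h_k}$. Consequently, if $0\le\phi\lesssim\liminf\omega_k$ on $U$, then
\begin{equation}\label{GROW}
\int_{N_R(o)}\phi\,D_s^p=O(R^{d+\ve})\qquad\text{for every }\ve>0 .
\end{equation}

\emph{Step 3. The limit of the weights.} Consider the factors of \eqref{WT} on $z_k+r_kY$, where $Y\subset U$ is compact. There $\rho_i\sim r_k$ for all $i\ge d$. So for $i>d$ we have $\sigma_i\sim\sigma_{i-1}\ge\sigma_{i-1}^K$, and the $i$-th factor equals $1$ for large $k$. We shall also use the inequality $\min\{1,ab\}\ge\min\{1,a\}\min\{1,b\}$.

Suppose first that $d=0$ and $\inf r_k>0$. We may take $z_k$ constant. Now $\sigma_0\sim\sigma_{-1}$, so the factor with $i=0$ also equals $1$. If $r_k$ is bounded, so is $x_k$; then all factors equal $1$ and we take $\phi=1$. If $r_k\to\infty$, then $U$ is the asymptotic cone of $G$. The factor with $i=-1$ then allows us to take $\phi(v)=\min\{1,1/|v|\}^{J_{-1}}$. This will be case (III).

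Suppose next that $d\ge1$ or $r_k\to0$. Then $r_k=o(1+|x_k|)$, and for $i<d$ we have $\sigma_i/\sigma_i(x_k)\to1$ on $z_k+r_kY$. So only the factor with $i=d$ matters. Put $a_k=\sigma_d(x_k)/(\tau_k\sigma_{d-1}(x_k)^K)$. If $a_k\to\infty$, this factor equals $1$ and we take $\phi=1$. If $a_k$ is bounded, then $\sigma_d=\rho_d$ on $z_k+r_kY$ and $r_k=o(\sigma_{d-1}(z_k)^K)$. We may assume that $C_{z_k}$ converges, so Lemma \ref{STRAT}(iii) applies. Hence $U$ is a cone, and we may take $\phi(v)=\min\{1,\dist(v,T)\}^{J_d}$. This will be case (II).

When $\phi=1$ we are in case (I), and we write $U=\R^{n-c}\times V$ with $c$ minimal. In the other cases we write $U=T\times V$. In every case $d\le n-c$, the function $\phi$ depends only on $y$, and $\phi$ varies by a bounded factor on each set $N_R(v)$ when $R$ is fixed.

\emph{Step 4. Passage to $V$.} Let $s=P_i$ on $\R^{n-c}\times V_i$, and fix points $y_i\in V_i$. By Lemma \ref{LOC}, with constants independent of $u$,
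$$\|P_i-P_j\|^p_{L_\infty(B_{(u,y_i)})}\lesssim\int_{N_{R'}((u,y_i))}\phi D_s^p .$$
By \eqref{GROW}, the integral of the left side over $|u|<R$ is $O(R^{n-c+\ve})$. If $P_i-P_j$ depended on $u$, this integral would be $\gtrsim R^{n-c+p}$. So after subtracting $P_1$ we have $s=s(y)$, and $s$ is a flex of $V$.

Let $D^V_s$ be the defect function of $s$ on $V$. The product of $B(u,\delta(y))$ and $N_A(y)\subset V$ lies in $N_{A+1}((u,y))$. So Lemma \ref{LOC} gives, with a fixed $R'$,
$$\phi(y)D^V_s(y)^p\lesssim\delta(y)^{-n}\int_{N_{R'}((u,y))}\phi D_s^p .$$
Integrate over $|u|<R$ and $y\in W(R)$. Only points of $N_{CR}(o)$ occur on the right. By \eqref{FUB} and \eqref{GROW} we obtain $\int_{W(R)}\phi\,(D_s^V)^p=O(R^\ve)$. In each of the three cases this is the asserted temperedness.
\end{proof}

\section{Proof of Theorem \ref{MAIN}: sufficiency}

Let $\Omega$ satisfy (a), (b) and (c). Then $\Omega$ is plump. We begin with a crude estimate.

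\begin{lemma}\label{CRUDE}
There is $J'$ such that $D_f\lesssim\delta^{-J'}\|\nabla^mf\|_{L_p(\Omega)}$ for all $f\in L^m_p(\Omega)$.
\end{lemma}

\begin{proof}
The compact set $\{\delta\ge t\}$ lies in one component of $\{\delta>r\}$ for some $r=r(t)\in(0,t)$. We may choose $r(t)$ definably, so it is bounded below by a power of $t$. Any two points of this component are linked by a chain of $O(r^{-n})$ balls in $\Omega$ of radius $r/2$, with consecutive centres at distance at most $r/4$. By the Poincar\'e inequality, the polynomials approximating $f$ on consecutive balls differ on $\Omega$ by $\lesssim r^{1-n/p}\|\nabla^mf\|_{L_p(\Omega)}$. Summing along the chains, we find $P\in\Pc$ such that $\int_{\{\delta\ge t\}}|f-P|$ is at most a power of $1/t$ times $C\|\nabla^mf\|_{L_p(\Omega)}$. Take $t=\delta(x)/A$.
\end{proof}

Define $w_\tau$ with $J=pJ'$. By \eqref{WT1}, $\int w_\tau D_f^p<\infty$ for all $f\in L^m_p(\Omega)$. We claim that there is $k$ such that
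\begin{equation}\label{WIN}
\int_\Omega w_\tau D_f^p\le k\int_\Omega w_\tau|\nabla^mf|^p\qquad\text{for all }f\in L^m_p(\Omega),\ \tau<1/k .
\end{equation}
If not, Theorem \ref{BLOW} applies to $G=\Omega$ and gives a flex $s$. Case (III) is impossible since $\Omega$ is bounded.

Consider case (I). If $r_k$ has a subsequence bounded away from $0$, then $U$ is similar to $\Omega$. It is then connected and has no flex. So $r_k\to0$, and $V$ is a cross-section. By Lemma \ref{TEMP} the flex $s$ is admissible, contrary to (c).

Consider case (II). All components of the cone $V$ are large. By Lemma \ref{TEMP}, each nonzero difference $P_i-P_j$ has degree at most $m-c/p$, and (H1) holds at every point other than $0$. If $mp<c$, all differences vanish, a contradiction.

If $mp\ge c$, then (b) gives $\dim\Sigma(\Omega)<n-c$, so Lemma \ref{LINK} applies. Suppose that $\ol{V_i}$ and $\ol{V_j}$ share a ray. At a nonzero point of this ray, all derivatives of $P_i-P_j$ of order less than $m-(c-1)/p$ vanish. This includes all orders up to $m-c/p$, so $P_i=P_j$. By Lemma \ref{LINK} all the $P_i$ coincide, again a contradiction.

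This proves \eqref{WIN}. Let $\tau\to0$ and apply Fatou's lemma and Proposition \ref{CRIT}. We conclude that $\Omega$ is an $L^m_p$-extension domain.\hfill$\Box$

\section{Proof of Theorem \ref{MAIN}: necessity}

Let $\Omega$ be a bounded subanalytic $L^m_p$-extension domain.

\sub{6.1. Conditions (a) and (b).}
Multiplying extensions by a cutoff function, we see that the restriction map $W^m_p(\RN)\to W^m_p(\Omega)$ is onto. By \cite[Theorem 2]{HKT}, every domain with this property, $p<\infty$, is regular. So (a) holds and $\Omega$ is plump.

The set $\Sigma(\Omega)$ is a countable union of definable sets $O\cap\ol{G'}\cap\ol{G''}$. Here $O$ is a rational ball, $G'$ is a component of $\Omega\cap O$, and $G''=(\Omega\cap O)\setminus G'$. If (b) fails, one of these sets has dimension $e\ge\max\{0,n-mp\}$ inside a ball $O'$ with $\ol{O'}\subset O$.

Take $\chi\in C_0^\infty(O)$ equal to $1$ on $O'$. Put $f=\chi$ on $G'$ and $f=0$ elsewhere. Then $f\in L^m_p(\Omega)$. Lemma \ref{JUMP}, with $\beta=0$ and $\gamma=mp-n+e\ge0$, shows that $D_f\notin L_p(\Omega)$. This contradicts Proposition \ref{CRIT}.

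\sub{6.2. There are no tempered flexes.}

\begin{proposition}\label{NOTEMP}
Let $U=\R^{n-c}\times V$ be a tangent of $\Omega$, where $c$ need not be minimal. Then $V$ has no tempered flex.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{INH}
\|D_\Phi\|_{L_p(V)}\lesssim\|\nabla^m\Phi\|_{L_p(V)}\qquad\text{for all }\Phi\in C_0^\infty(\R^c).
\end{equation}
Let $\psi$ be a cutoff function on $\R^{n-c}$ equal to $1$ on the unit ball, and put $\Phi_L(u,y)=\psi(u/L)\Phi(y)$. The rescaled domains $\Omega_k\to U$ have the same constant $\theta$ as $\Omega$. Every point outside $\ol U$ is eventually outside $\Omega_k$, and $|\partial U|=0$. So a weak limit of extensions of $\Phi_L|_{\Omega_k}$ is a function $F$ with $F=\Phi_L$ on $U$ and
$$\|\nabla^mF\|^p_{L_p(\RN)}\le\theta^p\|\nabla^m\Phi_L\|^p_{L_p(U)}\lesssim L^{n-c}\big(\|\nabla^m\Phi\|_{L_p(V)}^p+o(1)\big)\qquad(L\to\infty).$$
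For some $|u|<L$, the slice $F(u,\cdot)$ equals $\Phi$ on $V$ and has seminorm $\lesssim\|\nabla^m\Phi\|_{L_p(V)}+o(1)$. Now \eqref{MAX} gives \eqref{INH}.

Let $s$ be a flex of $V$, and put $\mathcal M(R)=\int_{W(R)}D_s^p$. Let $R\ge1$ and $t=1/R$, and take $F_t$ and $M$ from Lemma \ref{SMOOTH} for $f=s$. The set $W$ of that lemma is $W(MR)$. Let $\chi\in C_0^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and put
$$\Phi(y)=\chi(y/R)\,(F_t(y)-P(y)),\qquad P\in\Pc .$$
Fix $q\in[1,p)$ with $1/q<1/p+1/c$. By the Sobolev--Poincar\'e inequality on $B(0,2R)$ and Lemma \ref{SMOOTH}(ii), a suitable $P$ gives
$$\|\nabla^m\Phi\|_{L_p(V)}\lesssim\|D_s\|_{L_p(W\cap\{\delta<Mt\})}+R^{c/p-c/q}\|D_s\|_{L_q(W)} .$$
Let $0<\ve<1/(M+1)$. By (F1), the set $W\cap\{\delta\le\ve R\}$ has measure $\lesssim\ve R^c$. So by H\"older's inequality the last term is
$$\lesssim\ve^{1/q-1/p}\|D_s\|_{L_p(W)}+\|D_s\|_{L_p(W\cap\{\delta>\ve R\})} .$$
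Since $\delta(y)\le|y|$, the set $W(\ve R)$ is disjoint from $\{\delta<Mt\}$ and from $\{\delta>\ve R\}$. For $y\in W(\ve R)$ we have $N_A(y)\subset W(R)$, and $\Phi=s-P$ on $W(R)$. So $D_\Phi=D_s$ on $W(\ve R)$. Fixing $\ve$ small enough, we deduce from \eqref{INH} that
$$\mathcal M(\ve R)\le C\big(\mathcal M(MR)-\mathcal M(\ve R)\big)+\tfrac12\mathcal M(MR)\qquad(R\ge1).$$
Thus $\mathcal M(\ve R)\le\frac{C+1/2}{C+1}\,\mathcal M(MR)$. As $s$ is not a polynomial, $\mathcal M(R)>0$ for large $R$. Iterating, we see that $\mathcal M(R)$ grows at least like a positive power of $R$. So $s$ is not tempered.
\end{proof}

\sub{6.3. From admissible flexes to tempered flexes.}
Suppose that a cross-section $G\subset\R^{c_0}$ of $\Omega$ has an admissible flex $s_0$. Then $D_{s_0}\lesssim\delta^{-m}(1+|x|)^{m-1}$. If $J$ is large, \eqref{WT1} gives $0<\int_Gw_\tau D_{s_0}^p<\infty$ for every $\tau$. Since $\nabla^ms_0=0$, Theorem \ref{BLOW} applies, in dimension $c_0$, to suitable multiples of $s_0$.

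We obtain a flex $s$ of a set $V\subset\R^c$. By 2.1, the set $\R^{n-c}\times V$ is, up to a rotation, a tangent of $\Omega$. We show that $s$ is tempered. In case (I) there is nothing to prove.

In cases (II) and (III) let $s=P_i$ on $V_i$, and choose a ball compactly contained in each component of $U$. For large $k$ each of these balls lies in one component of $(G-z_k)/r_k$. Hence each $P_i-P_j$ is a limit of rescaled differences of the polynomials of $s_0$ on these components. We claim that
\begin{equation}\label{HOM}
P_i-P_j\text{ contains no monomials of degree other than }m-c/p .
\end{equation}

In case (II), Lemma \ref{TEMP} excludes degrees greater than $m-c/p$. By Lemma \ref{STRAT}(iii), the closures of the relevant components of $G$ share a neighbourhood of $z_k$ in $S^{c_0-c}$. By (H1) for $s_0$, the differences of their polynomials have vanishing derivatives at $z_k$ of all orders less than $m-c/p$. This passes to the limit and excludes the smaller degrees.

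In case (III) we have $c=c_0$, and the relevant components of $G$ are large. So (H2) for $s_0$ excludes degrees greater than $m-c/p$. All the cones $\ol{V_i}$ contain $0$, and Lemma \ref{TEMP} at $z=0$ excludes the smaller degrees. This proves \eqref{HOM}.

By \eqref{HOM}, $D_s$ is homogeneous of degree $-c/p$. The set $W(R)$ meets $O(\log R)$ dyadic annuli. Rescaling each of them, we get
$$\int_{W(R)}D_s^p\lesssim\log R\int_{\{1\le|y|<2\}\cap W(R^2)}D_s^p=O(R^\ve),$$
because in both cases $s$ is tempered on $\{1\le|y|<2\}$. So $s$ is tempered, contrary to Proposition \ref{NOTEMP}. Hence (c) holds, and Theorem \ref{MAIN} is proved.\hfill$\Box$

\section{Further results and comments}

\sub{7.1. Proofs of Theorems \ref{LARGE} and \ref{OPEN}.}

\begin{proof}[Proof of Theorem \ref{LARGE}]
\emph{Sufficiency.} For $p=\infty$ this is Whitney's theorem \cite{W}. Let $n-1<p<\infty$, and let $\Omega$ be regular and quasiconvex. Then $\Sigma(\Omega)=\emptyset$. Passing to the limit in short paths, we see that every cross-section $V\subset\R^c$ has connected closure.

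If $c\le n-1$, then $m-(c-e)/p>m-1$ at every contact point. So (H1) forces all the $P_i$ to coincide. If $c=n$, let $V=\lim(\Omega-z_k)/r_k$, and let $d$ be the least index with $\liminf\rho_d(z_k)/r_k<\infty$. Lemma \ref{STRAT}(i) gives $d=0$. So $V$ is a translate of a cone $C_z$ with $z\in X^0$. By Lemma \ref{LINK} its components are linked by contacts with $e\ge1$, and (H1) again forces the $P_i$ to coincide. Now apply Theorem \ref{MAIN}.

\emph{Necessity.} Let $x,y\in\Omega$ and $r=|x-y|<R$. Suppose that $y$ is not in the component $G'$ of $\Omega\cap B(x,R)$ containing $x$. By (F3), it suffices to show that $R\lesssim r$. Let $\chi\in C_0^\infty(B(x,R))$ be a standard cutoff function equal to $1$ on $B(x,R/2)$.

For $p=\infty$ put $f(v)=\chi(v)(v_1-x_1)^{m-1}$ on $G'$ and $f=0$ elsewhere. Then $|\nabla^mf|\lesssim1/R$, while $\partial_1^{m-1}f$ equals $(m-1)!$ at $x$ and $0$ at $y$. The corresponding derivative of an extension is Lipschitz with constant $\lesssim1/R$. So $R\lesssim r$.

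For $p<\infty$ and $mp\ge n$, the domain is regular by Theorem \ref{MAIN}. Put $f=\chi$ on $G'$ and $f=0$ elsewhere. By Proposition \ref{CRIT}, $\int D_f^p\lesssim R^{n-mp}$. Note that $\delta(x)\le r$. Since $\Omega$ is connected, the components containing $x$ and $y$ both meet each sphere about $x$ of radius $\varrho=2^jr\le R/10$, $j\ge0$. Join a point of each on this sphere by a chain. It contains neighbours $a\in G'$ and $b\notin G'$, and \eqref{NB} gives
$$\int_{B_a}D_f^p\gtrsim\delta(a)^{n-mp}\gtrsim R^{n-mp}.$$
By Lemma \ref{CHAIN}, $|v-x|+\delta(v)\sim\varrho$ on $B_a$. So the balls obtained for different $j$ have bounded overlap, and $\log(R/r)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OPEN}]
Conditions (b), (H1) and (H2) involve $p$ only through comparisons of $p,2p,\dots,mp$ with integers not exceeding $n$. So the extension property is constant between consecutive numbers $c/j$.

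It remains to prove openness. Each linear condition in Definition \ref{FLEX} is imposed when a strict inequality holds. In (H1) it is $(m-|\beta|)p>c-e$. In (H2) the monomials of degree $l$ are excluded when $(m-l)p<c$. There are finitely many such inequalities, independently of $V$. So for $p$ near $p_0$, a flex admissible for $p$ is admissible for $p_0$. The inequality in (b) is strict as well.
\end{proof}

\sub{7.2. Two examples.}
In both examples $1<p<\infty$. Each domain is semialgebraic and regular, has no two-sided points, and is Lipschitz away from the origin. So only disconnected cross-sections arising from sequences $z_k\to0$ matter.

\begin{example}
Let $2\le c\le n-1$ and
$$\Omega=\{(t,y,z)\in\R^{n-c}\times\R^{c-1}\times\R:\ |t|<1,\ |z|<1,\ |y|<|z|+|t|^2\}.$$
The tangents in question are limits of translates of the sets $\{|y|<|z|+a\}$, $a\ge0$. Up to translation, the only disconnected cross-section is the double cone $\{|y|<|z|\}\subset\R^c$. Its two components are large and meet at one point. So it has an admissible flex exactly when $m-c/p$ is a nonnegative integer. Hence $\Omega$ is an $L^m_p$-extension domain if and only if $p\notin\{c,c/2,\dots,c/m\}$. Taking $c=n-1$ and $m\ge2$ shows that the bound $p>n-1$ in Theorem \ref{LARGE} is sharp for $n\ge3$.
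\end{example}

\begin{example}
Let $\Omega\subset\R^3$ be the ball $B(0,2)$ with four thin horns removed, namely the set
$$\{(t,y_1,y_2):\ 0\le t\le\tfrac12,\ \max\{|y_1|,|y_2|\}\le t^2,\ |y_1|+|y_2|\ge t^2(1+t)\}.$$
At height $t$ the horns are four triangles of size $t^2$, separated by gaps of size $t^3$. Up to similarity, two disconnected cross-sections occur, both with $c=2$.

At scales between $t^3$ and $t^2$ we see a half-plane and a sector which meet at one point. As in the previous example, this is rigid exactly when $p\ne2$.

At scale $t^2$ we see $\{|y_1|+|y_2|<1\}\cup\{\max\{|y_1|,|y_2|\}>1\}$. The bounded component touches the unbounded one at four points. For $p>2$ this is rigid. For $p\le2$, condition (H1) says that the derivatives of $P_1-P_2$ of order at most $m-2$ vanish at these points. If $m=1$ there is no condition, and an admissible flex exists. If $m\ge2$, the derivatives of order $m-2$ are affine and vanish at points which are not collinear. They therefore vanish identically, and $P_1=P_2$.

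Thus $\Omega$ is an $L^m_p$-extension domain if and only if $p>2$, or $p<2$ and $m\ge2$. Had the contact points been on a line $\{\ell=0\}$, the function $\ell^{m-1}$ on the bounded component would have been an admissible flex for $p<2$. So condition (c) really depends on the affine position of the contacts.
\end{example}

\sub{7.3. Inhomogeneous spaces and the case $p=1$.}
Theorem \ref{MAIN} also characterizes the bounded subanalytic $W^m_p$-extension domains. Indeed, a bounded $L^m_p$-extension domain is a $W^m_p$-extension domain. Conversely, on a bounded $W^m_p$-extension domain, Rellich's theorem gives $\inf_{P\in\Pc}\|f-P\|_{W^m_p(\Omega)}\lesssim\|\nabla^mf\|_{L_p(\Omega)}$ for $f\in W^m_p(\Omega)$. So such functions extend with control of the homogeneous seminorm, and Section 6 uses no others.

The case $p=1$ is not covered. Both \eqref{MAX} and the hole-filling argument require $p>1$.

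\end{document}
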